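# Uniformly accurate initial data for spinning black hole binaries from a composite of post-Newtonian and perturbed Kerr solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit approximate 4-metric for two or more black holes with arbitrary subextremal spins on generic post-Newtonian orbits. Tidally perturbed Kerr metrics are matched to the harmonic post-Newtonian metric through fifth order in the orbital velocity. The coordinate transformation is given by a four-step recursion that requires no integration. Instead of averaging the matched metrics in a buffer zone, we add them and subtract their common part. We prove that the Ricci tensor of the result is $O[(m/b)^3b^{-2}]$ uniformly, from inside the horizons outward, where $m$ is the total mass and $b$ the separation. The Hamiltonian and momentum constraint violations obey the same bound. We also prove that averaging the same metrics with a transition function in the buffer zone cannot do better than $(m/b)^{11/7}b^{-2}$. The slices are horizon penetrating, the lapse is positive, and the excision boundaries are spacelike.

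## I. Introduction

A simulation of a black hole binary can be no more faithful than the data from which it starts. Data that miss the tidal deformation of the holes, or the interaction field between them, relax by emitting spurious radiation. Analytic approximations to the 4-metric give control over this physical content, and they also serve as backgrounds for simulations of accretion. Their quality is usually measured by how strongly they violate the Einstein equations. This paper concerns how small that violation can be made with explicit formulas.

Most initial data start from a conformally flat metric or from a superposition of boosted holes [1]. Superpositions allow arbitrary spins and orbits [2], but do not contain the correct tidal fields. Those fields can be included by matching a post-Newtonian (PN) metric to perturbed black hole metrics.

After the early work of Refs. [3,4], Yunes and Tichy [5] obtained horizon penetrating data in this way for nonspinning holes in circular orbits, valid through $O(v^2)$. Johnson-McDaniel et al. [6] reached $O(v^4)$ for the same systems, including octupole tides, and Ref. [7] extended their metric to long times. For Kerr holes in quasicircular orbits the matching has been done through $O(v^2)$, with leading quadrupole tides [8–10]. Tidal moments of nonrotating and slowly rotating holes in PN environments were found in Refs. [11,12].

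The global metrics of Refs. [4–10] are weighted averages, formed with a transition function [13] at a distance $m\ll r\ll b$ from each hole. The order of the matching then does not describe the largest error. A PN metric through $O(v^5)$ lacks terms of size $(m/r)^3$, while a black hole metric through octupole order lacks terms of size $mr^4/b^5$. The best compromise leaves a Ricci tensor of size $(m/b)^{11/7}b^{-2}$. This is not far below the tidal curvature $m/b^3$ that the data are meant to capture.

In this paper we construct a metric that satisfies

$$
|R_{\mu\nu}|\le C\,\Big(\frac mb\Big)^3\frac1{b^2} \tag{1}
$$

at every point outside excision surfaces that lie inside the horizons. The spins have arbitrary subextremal magnitudes and directions, the orbits may be eccentric or unbound, and there may be more than two holes. Here $b$ is the instantaneous separation, so the bound holds for as long as the system remains post-Newtonian.

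Two steps lead to Eq. (1). First, we raise the matching for Kerr holes from $O(v^2)$ to $O(v^5)$. Second, we replace the weighted average by an additive composite. For nonspinning circular binaries our ingredients are of essentially the same order as those of Ref. [6], and the gain comes from the second step.

Additive composites are a standard device of singular perturbation theory [14]. The variables in which we estimate the error are adapted from Gralla and Wald [15] and Hintz [16]. Hintz proved that formal solutions exist to all orders for a small Kerr hole on a geodesic of a fixed spacetime. That result does not provide an explicit metric for a PN binary.

Sec. II fixes the order counting. Secs. III and IV give the near and inner zone metrics, and Sec. V matches them. Sec. VI defines the global metric and states the result precisely. Sec. VII proves Eq. (1) and compares it with the use of transition functions. Sec. VIII treats the lapse and the excision boundaries, and Sec. IX concludes. We set $G=c=1$.

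## II. Division of spacetime into zones and order counting

Hole $A$ has mass $m_A$, position $\mathbf z_A(t)$ and velocity $\mathbf v_A$. It carries a triad whose orientation is a rotation matrix $\Lambda_A(t)$. Its spin is $\mathbf J_A=m_Aa_A\Lambda_A\hat{\mathbf z}$, with $0\le a_A<m_A$. The ratios $m_A/m$ and $a_A/m_A$ are held fixed. We write $r_A=|\mathbf x-\mathbf z_A|$, $\mathbf n_A=(\mathbf x-\mathbf z_A)/r_A$ and $b_{AB}=|\mathbf z_A-\mathbf z_B|$. We define $b$ and $\lambda$, and restrict the orbits, by

$$
b^{-2}=\sum_{A<B}b_{AB}^{-2},\qquad \lambda^2=\frac mb,\qquad b_{AB}\le C_0b,\qquad |\mathbf v_A|\le C_0\lambda, \tag{2}
$$

where $C_0$ is any fixed constant. The zones are listed in Table I.

| Zone | Range | Small quantities |
|---|---|---|
| Inner zone of hole $A$ | $r_A\ll b$ | $r_A/b$ |
| Buffer zone of hole $A$ | $m\ll r_A\ll b$ | $r_A/b$ and $m/r_A$ |
| Near zone | all $r_A\gg m$ | $m/r_A$ |

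*Table I: The zones and their expansion parameters.*

Every estimate below concerns one instant. We choose the unit of length so that $b=1$ at that instant, and treat $\lambda$ as a constant. Up to translations, the state $s=(\mathbf z_A,\mathbf v_A/\lambda,\Lambda_A)$ then lies in a compact set. The equations of motion have the usual PN form

$$
ds/dt=\lambda\,\mathcal F(s,\lambda), \tag{3}
$$

with $\mathcal F$ smooth. Constants in our estimates depend only on $C_0$, $\mathcal F$, the fixed ratios, and the choices made in Sec. VI.

In the buffer zone of hole $A$, a metric expands into terms $\lambda^j\phi_k(s,\mathbf y)$. Here $\mathbf y=\mathbf x-\mathbf z_A$, and $\phi_k$ is smooth for $\mathbf y\ne0$ and homogeneous of degree $k$. Such a term has size $\lambda^j$ in the near zone and $\lambda^{j+2k}$ at the horizon. We call it *retained* if

$$
j\le5\quad\text{and}\quad j+2k\le9, \tag{4}
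$$

and we write $\simeq$ for equality of all retained terms. Every term in our metrics and Jacobians has $j\ge0$ and $j+2k\ge0$. A term that is not retained therefore never contributes to one that is.

We say that $\phi_k$ has *type* $\pm$ if $\phi_k(-\mathbf y)=\pm(-1)^k\phi_k(\mathbf y)$. Polynomials have type $+$, and polynomials times odd powers of $r_A$ have type $-$. Types multiply, and derivatives preserve them.

### Homogeneous solutions of the linearized equations

For a Weyl tensor in an orthonormal frame, define

$$
\mathcal Q_{ab}=\mathcal E_{ab}+i\mathcal B_{ab},\qquad \mathcal E_{ab}=C_{0a0b},\qquad \mathcal B_{ab}=\tfrac12\epsilon_{apq}C_{pqb0}. \tag{5}
$$

Let $\mathbf N$ be the unit vector with polar angles $(\theta,\psi)$, and let $\boldsymbol\vartheta=(\hat{\boldsymbol\theta}-i\hat{\boldsymbol\psi})/\sqrt2$. In flat space, with $\ell=\mathbf N-\partial_t$, the *Weyl scalar* is

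$$
\Phi=\tfrac12C(\ell,\vartheta,\ell,\vartheta)=\mathcal Q_{ab}\vartheta^a\vartheta^b. \tag{6}
$$

Suppose that $D_{\mu\nu}(\mathbf y)$ is stationary, is homogeneous of degree $k\ge1$, and solves the vacuum equations linearized about flat space for $\mathbf y\neq0$. With $\mathbf D=(D_{0i})$, these equations are

$$
\nabla^2D_{00}=0,\qquad \nabla\times\nabla\times\mathbf D=0,\qquad 2\,\delta R^{(3)}_{ij}+\partial_i\partial_jD_{00}=0. \tag{7}
$$

Thus $D_{00}$ is a harmonic polynomial of degree $k$, and $\nabla\times\mathbf D$ is the gradient of another one. We call these two polynomials the *invariants* of $D$.

If both invariants vanish, then $\mathbf D$ is a gradient and the linearized spatial curvature is zero. Since punctured 3-space is simply connected, $D_{\mu\nu}=2\partial_{(\mu}\xi_{\nu)}$ with $\xi$ stationary. The vector $(\mathbf y\cdot\nabla-k-1)\xi$ is then a Killing vector. Killing vectors have degree at most one, so we can add one to $\xi$ to make it homogeneous of degree $k+1$. Euler's relation now gives a form of the classical Cesàro formula,

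$$
\xi_0=\frac{y^iD_{0i}}{k+1},\qquad 
\xi_i=\frac1k\left[y^jD_{ij}-\frac{\partial_i(y^jy^lD_{jl})}{2(k+1)}\right]. \tag{8}
$$

In particular, this $\xi$ is unique. The invariants vanish, so that $D$ is pure gauge, in each of three cases.

- **(a)** $D$ has type $-$. This is because polynomials have type $+$.
- **(b)** $k\ge2$ and $\Phi=0$. Here $\mathcal Q_{ab}$ is the Hessian of a complex harmonic polynomial formed from the invariants, and $\Phi$ is the corresponding harmonic of spin weight $-2$.
- **(c)** $D$ depends linearly, and covariantly under rotations, on a symmetric tracefree (STF) tensor whose rank is not $k$. This follows from Schur's lemma.

## III. Near Zone: A harmonic post-Newtonian metric

Through $O(\lambda^5)$, the near zone metric in harmonic coordinates is [17,18]

$$
\begin{aligned}
g^{\rm PN}_{00}&=-1+2V-2U^2+g^J_{00},\\
g^{\rm PN}_{0i}&=-4V_i-8Y_i+g^J_{0i},\\
g^{\rm PN}_{ij}&=(1+2V+2U^2)\delta_{ij}+4W_{ij}+g^J_{ij}.
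\end{aligned} \tag{9}
$$

Here $U=\sum_Am_A/r_A$. With $U_A=\sum_{B\ne A}m_B/b_{AB}$, $L_{AB}=\ln(r_A+r_B+b_{AB})$ and $\partial_{Ai}=\partial/\partial z_A^i$, the other potentials are

$$
\begin{aligned}
V&=\sum_Am_A\Big[\frac{1+\frac32v_A^2-U_A}{r_A}+\tfrac12\partial_t^2r_A\Big],\\
V_i&=\sum_Am_A\Big[\frac{(1+\frac12v_A^2-U_A)v_A^i}{r_A}+\tfrac12\partial_t^2(v_A^ir_A)\Big],\\
W_{ij}&=\sum_A\Big[\frac{m_A(v_A^iv_A^j-v_A^2\delta_{ij})}{r_A}+\frac{m_A^2(n_A^in_A^j-\delta_{ij})}{4r_A^2}\Big]-\sum_{A\ne B}m_Am_B\,\partial_{Ai}\partial_{Bj}L_{AB},\\
Y_i&=\sum_A\frac{m_A^2[(\mathbf n_A\cdot\mathbf v_A)n_A^i-v_A^i]}{8r_A^2}+\sum_{A\ne B}m_Am_B\Big[\frac{v_A^i-v_B^i}{b_{AB}\,r_A}-\big(2v_B^k-\tfrac32v_A^k\big)\partial_{Ak}\partial_{Bi}L_{AB}\Big].
\end{aligned} \tag{10}
$$

The double sums run over ordered pairs. Accelerations and their derivatives are replaced by their Newtonian values. The spin term is the boosted dipole

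$$
g^J=-4\sum_A\frac{(\mathbf J_A\times\mathbf n_A)_i}{r_A^2}\,(dx^i-v_A^idt)(dt-\mathbf v_A\cdot d\mathbf x), \tag{11}
$$

with terms quadratic in $v_A$ dropped.

We use the following result of Refs. [17,18]. Away from the particles, Eq. (9) satisfies the harmonic gauge condition and the vacuum equations up to $O(\lambda^6)$, provided that the accelerations are Newtonian up to $O(\lambda^4)$ and $\dot{\mathbf J}_A=O(\lambda^6)$. Those references treat two bodies. At this order every term involves at most two bodies, so the result holds for any number.

The retarded solution has additional $O(\lambda^5)$ terms that depend on $t$ alone. They may be included without changing any argument below.

### The regular metric and the tidal moments

Near hole $A$, write

$$
L_{AB}=\tfrac12\ln\big[(r_B+b_{AB})^2-r_A^2\big]+\operatorname{artanh}\frac{r_A}{r_B+b_{AB}}. \tag{12}
$$

The first term is analytic at $\mathbf z_A$, and the second is $r_A$ times an analytic function. The metric therefore splits as

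$$
g^{\rm PN}=\gamma+g^-+g^{(2)}. \tag{13}
$$

The part $g^{(2)}$ collects the terms containing $m_A^2$ or $\mathbf J_A$, all of degree $-2$. The part $g^-$ collects the other terms that are odd in $r_A$. It has type $-$ and degree at least $-1$, and its terms of nonnegative degree are $O(\lambda^4)$. The rest, $\gamma$, is analytic at $\mathbf z_A$. It plays the role of the regular field of self-force theory [19].

Consider the type $+$ part of the Ricci tensor of Eq. (13). Through $O(\lambda^5)$ it consists of the Ricci tensor of $\gamma$ and of terms proportional to $m_A^2$, which have degree $-4$. These must vanish separately, so $\gamma$ is a vacuum metric up to $O(\lambda^6)$.

Let $\tau$ and $u^\mu$ be the proper time and 4-velocity of $\mathbf z_A(t)$ in $\gamma$. We complete $e_0=u$ to an orthonormal tetrad by applying the Gram–Schmidt procedure to the columns of $\Lambda_A$. The dual tetrad is $e^\alpha{}_\mu$. The tidal moments are:

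- $\mathcal Q_{ab}$, computed from the Weyl tensor of $\gamma$ at $\mathbf z_A$;
- $\mathcal Q_{abc}$, the STF part of its covariant spatial derivative;
- $\dot{\mathcal E}_{ab}=d\mathcal E_{ab}/dt$.

All of them follow from Eq. (9) by differentiation. Their orders are $\mathcal E_{ab},\mathcal Q_{abc}=O(\lambda^2)$ and $\mathcal B_{ab},\dot{\mathcal E}_{ab}=O(\lambda^3)$.

In Fermi coordinates $(T,\mathbf X)$ about the worldline, the linearized Bianchi identities read $\operatorname{div}\mathcal Q=0$ and $\operatorname{curl}\mathcal Q=i\partial_T\mathcal Q$. About $T=0$ they give

$$
\mathcal Q_{ab}(T,\mathbf X)=\mathcal Q_{ab}+T\dot{\mathcal E}_{ab}+\mathcal Q_{abc}X^c-\tfrac{2i}3X^c\epsilon_{cd(a}\dot{\mathcal E}_{b)d}. \tag{14}
$$

We have dropped $\dot{\mathcal B}_{ab}$, which enters the metric at $(j,k)=(4,3)$ and is not retained. For constant coefficients, Eq. (14) solves the flat Bianchi identities exactly.

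We require the acceleration of the worldline in $\gamma$, and the angular velocity of the triad relative to Fermi–Walker transport, to be

$$
\mathcal A_a=-\mathcal B_{ab}a^b+O(\lambda^6),\qquad \Omega_a=-\mathcal E_{ab}a^b+O(\lambda^6), \tag{15}
$$

where $\mathbf a=(0,0,a_A)$ in the triad. These are the force and torque laws of Thorne and Hartle [20]. They can be solved for $\dot{\mathbf v}_A$ and $\dot\Lambda_A$ by iteration in $\lambda$. This gives the orbital equations through 1.5PN order and precession equations with $\dot\Lambda_A=O(\lambda^3)$. Higher terms in Eq. (3), such as radiation reaction, are arbitrary.

The Fermi expansion [21] now gives $\gamma\simeq\eta+P$, with

$$
P=-2\,\boldsymbol{\mathcal A}\cdot\mathbf X\,dT^2+2(\boldsymbol\Omega\times\mathbf X)\cdot d\mathbf X\,dT+P_0. \tag{16}
$$

Here $P_0$ is the linearized Fermi metric with curvature (14), a polynomial with terms of degree two and three in $\mathbf X$. Products of $\boldsymbol{\mathcal A}$, $\boldsymbol\Omega$ and the curvature are not retained.

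## IV. Inner Zone: A tidally perturbed Kerr metric

Let $G^K$ be the Kerr metric with $M=m_A$ and $a=a_A$, in ingoing coordinates $(v,r,\theta,\psi)$. Write $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$, $\zeta=r+ia\cos\theta$, $\Sigma=|\zeta|^2$ and $R=r-M$. For $r>M$ we use the coordinates

$$
\mathbf X=R\,\mathbf N+\mathbf a\times\mathbf N,\qquad T=v-H(r),\qquad H'=\frac{r^2+a^2}{\Delta}\Big(1-\frac{r_+^3}{r^3}\Big). \tag{17}
$$

The spatial coordinates are those of Cook and Scheel [22]. The function $H$ is smooth at $r_+$.

Through second order in $(M,a)$, the time $T$ and the azimuth of $\mathbf X$ agree with their Boyer–Lindquist counterparts. To this order the metric is Minkowskian for $M=0$ and harmonic Schwarzschild for $a=0$, and its $Ma$ term is that of Boyer–Lindquist coordinates. With $\rho=|\mathbf X|$, we therefore have $G^K=\eta+S+O(M^3/\rho^3)$, where

$$
S=\frac{2M}\rho(dT^2+d\mathbf X^2)+\frac{M^2}{\rho^2}(-2dT^2+d\mathbf X^2+d\rho^2)-\frac{4M}{\rho^3}(\mathbf a\times\mathbf X)\cdot d\mathbf X\,dT. \tag{18}
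$$

We generate the tidal perturbation from a Hertz potential. This was done for stationary quadrupole tides in Ref. [23]. The Weyl scalar at the next order was studied in Ref. [24]. We need the metric at that order, in a form that is regular on the future horizon. Define

$$
\ell=\partial_r,\qquad \mathsf m=ia\sin\theta\,\partial_v+\partial_\theta+\frac{i}{\sin\theta}\partial_\psi,\qquad \mathcal L_n=\mathsf m+n\cot\theta. \tag{19}
$$

Let $\Psi$ have spin weight $-2$ and be at most linear in $v$, and put $\Psi_k=\partial_r^k\Psi$. The $k$th radial derivative of the Teukolsky equation [25] for $\Psi$ is

$$
\begin{aligned}
&\Delta\Psi_{k+2}+[(k-1)\Delta'+2a\partial_\psi]\Psi_{k+1}+[\mathcal D+k(k-3)]\Psi_k\\
&\quad+\partial_v\big\{2(r^2+a^2)\Psi_{k+1}+[(4k-6)r+4ia\cos\theta+2a\partial_\psi]\Psi_k+2k(k-4)\Psi_{k-1}\big\}=0.
\end{aligned} \tag{20}
$$

The angular operator $\mathcal D$ has eigenvalue $-(l-1)(l+2)$ on the harmonics of spin weight $-2$, for which $l\ge2$.

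The reconstruction theorem [26] states that if $\Psi$ solves Eq. (20) with $k=0$, then

$$
h^{\alpha\beta}=-4\operatorname{Re}\Big\{\bar\zeta^{-2}\big[c_1\ell^\alpha\ell^\beta-2c_2\ell^{(\alpha}\mathsf m^{\beta)}+c_3\mathsf m^\alpha\mathsf m^\beta\big]\Big\} \tag{21}
$$

solves the vacuum equations linearized about $G^K$. Indices are lowered with $G^K$, and

$$
\begin{aligned}
c_1&=\Big(\mathcal L_1+\frac{2ia\sin\theta}\zeta\Big)\mathcal L_2\Psi,\\
c_2&=\Big(\mathcal L_2\partial_r-\frac{2r}\Sigma\mathcal L_2+\frac{a^2\sin2\theta}\Sigma\partial_r\Big)\Psi,\\
c_3&=\Big(\partial_r^2-\frac2\zeta\partial_r\Big)\Psi.
\end{aligned} \tag{22}
$$

The gauge invariant Weyl scalar of this perturbation is

$$
\Phi\equiv\frac{\delta C(\ell,\bar{\mathsf m},\ell,\bar{\mathsf m})}{4\zeta^2}=\Psi_4, \tag{23}
$$

and Eq. (20) with $k=4$ is its Teukolsky equation. These are the usual Kinnersley tetrad formulas, transformed by the isometry $(t,\varphi)\to(-t,-\varphi)$ and complex conjugation.

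### The tidal solution

Take the coefficients in Eq. (14) to be constant. Decompose $\dot q=\dot{\mathcal E}_{ab}\vartheta^a\vartheta^b$ into parts $\dot q_p\propto e^{ip\psi}$, with $|p|\le2$. We choose

$$
\Phi=\mathcal Q_{ab}(T,\mathbf X)\vartheta^a\vartheta^b+\sum_pf_p(r)\,\dot q_p, \tag{24}
$$

where, with $\nu=2ap/(r_+-r_-)$,

$$
\begin{aligned}
f_p&=-\frac73M-\int_r^\infty(H'-1-M\omega_p)\,dr,\\
\omega_p&=\frac{10}{r-r_-}\int_0^1x^{2+i\nu}\Big[\frac{r_+-r_-+x(r-r_+)}{r-r_-}\Big]^{2-i\nu}dx.
\end{aligned} \tag{25}
$$

The function $\omega_p$ is analytic for $r>r_-$. The integrating factor $(r-r_+)^{3+i\nu}(r-r_-)^{3-i\nu}$ shows that it solves

$$
\Delta\omega_p'+(3\Delta'+2iap)\,\omega_p=10. \tag{26}
$$

The difference $\omega_p-2/r$ solves the same equation with a source of order $M/r$, and the integrating factor gives $\omega_p-2/r=O(M/r^2)$. Since $H'=1+2M/r+O(M^2/r^2)$, we have $f_p=-7M/3+O(M^2/r)$. By Eq. (26), these remainder bounds persist under repeated application of $r\partial_r$. For a nonspinning hole the integrals are elementary, and $f_p=-7M/3-2M^2/r+2M^3/(3r^2)$.

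To see that Eq. (24) solves the $k=4$ equation, let $\Phi_0=\mathcal Q_{ab}(v-R,\mathbf X)\vartheta^a\vartheta^b$. For $M=0$ the coordinates $(v-R,\mathbf X)$ are Minkowskian, $\ell$ is the vector of Eq. (6), and $\bar{\mathsf m}/(\sqrt2\zeta)$ equals $\vartheta$ plus a multiple of $\ell$. Hence $\Phi_0$ is the Weyl scalar of the field (14), and it solves the $M=0$ equation in the variable $R$.

Written in terms of $R$, the operator for general $M$ differs from the $M=0$ operator by

$$
-M^2\partial_R^2+\partial_v\big[2(2MR+M^2)\partial_R+10M\big].
$$

Since $\Phi_0$ is linear in $R$ and $\partial_v\Phi_0=\dot q$, this leaves $10M\dot q$. The difference $\Phi-\Phi_0=\sum_p(f_p-H+R)\dot q_p$ is stationary, has $l=2$, and has radial derivative $-M\sum_p\omega_p\dot q_p$. By Eq. (26) it contributes $-10M\dot q$, as required.

It remains to find $\Psi$. If we insert any fourfold radial primitive of $\Phi$ into the $k=0$ equation, we obtain a cubic polynomial in $r$. Consider cubic polynomials that are linear in $v$ and contain finitely many harmonics. On these the Teukolsky operator is triangular, with diagonal entries $k(k-3)-(l-1)(l+2)\le-4$ for $0\le k\le3$. Exactly one such primitive therefore solves the equation.

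No further integration is needed to compute it. Apply Eq. (20) with $k=3,2,1,0$ to the stationary function $\partial_v\Psi$, and then to $\Psi$ itself. Each step gives one of the functions $\partial_v\Psi_k$ or $\Psi_k$ algebraically.

The resulting perturbation is $h=h_2[\mathcal Q_{ab}+T\dot{\mathcal E}_{ab}]+h_d[\dot{\mathcal E}_{ab}]+h_3[\mathcal Q_{abc}]$, where $h_2$, $h_d$ and $h_3$ are linear in their arguments and have no other time dependence. The inner zone metric is

$$
G=G^K+h_2[\mathcal Q_{ab}]+h_d[\dot{\mathcal E}_{ab}]+h_3[\mathcal Q_{abc}], \tag{27}
$$

now with the time dependent moments of Sec. III.

### Expansion in the buffer zone

Regard the moments as functions of $T=\tau$. We show that there is a coordinate change $X\to X+\xi$, with $\xi$ of degree at least two and order at least $\lambda^2$, after which

$$
G\simeq\eta+S+P+Z. \tag{28}
$$

Here $Z$ is $O(\lambda^4)$, has type $-$, and has terms of degree one and two.

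The perturbation $h$ has an expansion through first order in $(M,a)$ without logarithms, and its second order terms are $O(\lambda^6)$. Terms quadratic in $h$ and $\xi$ are not retained. Neither are the terms produced by $\dot{\mathcal B}_{ab}$, $\ddot{\mathcal E}_{ab}$ and $\dot{\mathcal Q}_{abc}$. We may therefore work with the exact linear solution above.

In applying Sec. II, we always treat the term containing $\mathcal Q_{ab}+T\dot{\mathcal E}_{ab}$ first. The time derivative of its gauge vector joins the stationary term linear in $\dot{\mathcal E}_{ab}$, which we treat next.

*Zeroth order.* The fields $h$ and $P_0$ have the same Weyl scalar. By (b), a gauge transformation makes them equal.

*First order in $a$.* We may set $M=0$, so that the background is flat and the Weyl scalars of $h$ and $P_0$ still agree. The terms linear in $a$ have degree one or two. The invariants of the degree one term define an acceleration and a rotation, as in Eq. (16). The Appendix shows that these equal $-\mathcal B_{ab}a^b$ and $-\mathcal E_{ab}a^b$, in agreement with Eq. (15). Acceleration and rotation terms carry no linearized curvature, even when time dependent. The remaining degree two terms are thus pure gauge by (b).

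*First order in $M$.* We may set $a=0$. The terms linear in $M$ solve the flat linearized equations with a source bilinear in $P_0$ and the $2M/\rho$ part of $S$. This source has type $-$, so their type $+$ part solves the source-free equations. The terms containing $\mathcal B_{ab}$ have degree one, and those containing $\mathcal Q_{abc}$ have degree two. By (c), their type $+$ parts are pure gauge.

For $\mathcal E_{ab}$ and $\dot{\mathcal E}_{ab}$, we compare with the Regge–Wheeler gauge solution (A3) of the Appendix. Its zeroth order part is polynomial and its $O(M)$ part has type $-$. Its Weyl scalar agrees with Eq. (24) through $O(M)$, which is the reason for the constant $-7M/3$.

After a zeroth order gauge transformation, the difference of the two solutions is $O(M)$, solves the flat equations, and has $\Phi=0$. Its degree one part is pure gauge by (c), and its degree two part by (b). Finally, a polynomial gauge vector turns the zeroth order part of Eq. (A3) into $P_0$, and at $O(M)$ it adds only terms of type $-$. This proves Eq. (28).

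## V. Matching conditions and the coordinate transformation

Given functions $X^\alpha(t,\mathbf x)$, with $X^0=T$, define

$$
\hat G_{\mu\nu}=G_{\alpha\beta}\,\partial_\mu X^\alpha\,\partial_\nu X^\beta. \tag{29}
$$

In this formula we evaluate the tidal moments at the PN time $t$. Our maps have $T-\tau(t)=O(\lambda r_A)$, so evaluating them at $T$ would change only terms with $j+2k\ge10$. The matching condition is

$$
g^{\rm PN}\simeq\hat G. \tag{30}
$$

It is solved by the following recursion. With $y^\mu=(0,\mathbf y)$, start from

$$
X^\alpha_{[1]}=\tau(t)\,\delta^\alpha_0+e^\alpha{}_\mu\Big(y^\mu-2m_Ar_A\frac{du^\mu}{dt}\Big). \tag{31}
$$

For $j=2,3,4,5$, form $\hat G$ with $X_{[j-1]}$ and take the coefficient of $\lambda^j$ in $g^{\rm PN}-\hat G$. Apply Eq. (8) to each of its homogeneous parts with $k\ge1$ and $j+2k\le9$. Call the sum of the resulting vectors $\xi_{[j]}$, and set

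$$
X^\alpha_{[j]}=X^\alpha_{[j-1]}+\lambda^j\,e^\alpha{}_\mu\,\eta^{\mu\nu}\xi_{[j]\nu}. \tag{32}
$$

The transformation is $X=X_{[5]}$. To prove that it satisfies Eq. (30), we first show that some matching transformation exists, and then that the recursion finds it.

### Terms of degree at most zero

Let $x_F^\mu(T,\mathbf X)$ be the Fermi map of $\gamma$, and consider

$$
x^\mu=x_F^\mu(T,\mathbf X)+2M\rho\,\frac{d^2z^\mu}{dT^2}, \tag{33}
$$

where $z^\mu(T)$ is the worldline. Through $O(\lambda^5)$, the terms of degree at most one in its inverse are those of Eq. (31). Let $g'$ be the metric whose components in the coordinates (33) are $\eta+S+P$. We claim that $g'$ and $g^{\rm PN}$ have the same retained terms of degree at most zero.

The Fermi map is a power series in $\mathbf X$ and preserves types. The last term of Eq. (33) has type $-$ and is $O(\lambda^4)$. Hence the retained type $+$ terms of nonnegative degree are those of $\gamma$ in both metrics. The type $-$ terms of nonnegative degree are $O(\lambda^4)$ in both.

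At degree $-2$ we need only substitute $dT=dt-\mathbf v_A\cdot d\mathbf x$ and $\Lambda_Ad\mathbf X=d\mathbf x-\mathbf v_Adt$ in Eq. (18). The spin term gives Eq. (11). The $M^2$ term gives $m_A^2/r_A^2$ times

$$
-2,\qquad v_A^i-(\mathbf n_A\cdot\mathbf v_A)n_A^i,\qquad \delta_{ij}+n_A^in_A^j
$$

for the $00$, $0i$ and $ij$ components. These agree with Eq. (9).

For degrees $-1$ and $0$ we use the field equations. Through $O(\lambda^5)$ the Ricci tensor of $g'$ has no terms of degree below $-1$. This is because $\eta+S$ is a vacuum metric to that order and $P=O(\lambda^2\rho^2)+O(\lambda^4\rho)$.

The coordinates $x^\mu$ are also harmonic for $g'$ to the corresponding accuracy. The densitized inverse of $\eta+S$ is divergence free through second order, and its first order part is $-(4M/\rho)\delta^\alpha_0\delta^\beta_0$. Through $O(\lambda^5)$, the only terms of negative degree in $\sqrt{-g'}\,\Box x^\mu$ are therefore

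$$
\Big[-\frac{4M}\rho+\nabla^2(2M\rho)\Big]\frac{d^2z^\mu}{dT^2}=0.
$$

Suppose that $g^{\rm PN}-g'$ has a retained term $D$ of degree $-1$ or $0$, and choose one of lowest order in $\lambda$. Time derivatives and nonlinear terms raise the order. So $D$ solves the stationary linearized equations in harmonic gauge, and its components are harmonic functions.

At degree zero these components are constants of type $-$, and they vanish. At degree $-1$ they are constant multiples of $1/r_A$. The gauge condition then forces $D_{\mu\nu}\propto\delta_{\mu\nu}/r_A$, so it suffices to compare the $00$ components.

The degree $-1$ part of $g'$ is $(2M/\rho)(\gamma_{\mu\nu}+2u_\mu u_\nu)$, with $\gamma$ evaluated on the worldline. Here

$$
\rho^2=r_A^2\big[1+2U_A+(\mathbf n_A\cdot\mathbf v_A)^2+O(\lambda^4)\big],\qquad \gamma_{00}+2u_0^2=1-2U_A+2v_A^2+O(\lambda^4).
$$

Its $00$ component is therefore

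$$
\frac{2m_A}{r_A}\Big[1+2v_A^2-3U_A-\tfrac12(\mathbf n_A\cdot\mathbf v_A)^2\Big]+O(\lambda^6). \tag{34}
$$

This is also the degree $-1$ part of $2V-2U^2$, and the claim follows.

### Terms of positive degree

We have shown that, in the coordinates (33),

$$
g^{\rm PN}\simeq\eta+S+P+Z', \tag{35}
$$

where $Z'$ has the same properties as $Z$ in Eq. (28). Both $Z$ and $Z'$ solve the linearized equations with the same source, bilinear in $S$ and $P$. The $O(\lambda^4)$ part of $Z'-Z$ thus solves Eq. (7). It has type $-$, so it is pure gauge by (a). Removing it changes the $O(\lambda^5)$ part only by terms of type $-$, and the same argument then removes that part.

Composing these transformations gives a map $\tilde X$ that satisfies Eq. (30). It differs from $X_{[1]}$ by terms of degree at least two and order at least $\lambda^2$.

Suppose that $X_{[j-1]}$ agrees with $\tilde X$ below order $\lambda^j$, apart from terms that do not affect the retained metric. The retained residual at order $\lambda^j$ is then $2\partial_{(\mu}\xi_{\nu)}$, where $\xi$ is the difference of the two maps at that order. Since $\xi$ has degree at least two, Eq. (8) returns exactly $\xi$. By induction, $X_{[5]}$ satisfies Eq. (30).

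## VI. Constructing a global metric

Let $\hat G_A$ be the matched inner metric of hole $A$. Let $\mathcal T$ denote the Taylor polynomial of degree five in $\lambda$ at fixed $\mathbf x$ and $s$, with $m_A,a_A\propto\lambda^2$ and $\mathbf v_A\propto\lambda$. Thus $\mathcal T\hat G_A$ is the ordinary PN expansion of $\hat G_A$.

Choose a smooth function $w$ equal to one on $[0,1/4]$ and to zero on $[1/2,\infty)$. The global metric is

$$
g=g^{\rm PN}+\sum_Aw(r_A/b)\,\big(\hat G_A-\mathcal T\hat G_A\big). \tag{36}
$$

The function $w$ keeps the correction belonging to one hole away from the others. It varies only where it multiplies a quantity of order $\lambda^6$. No averaging takes place in the buffer zones.

For each hole, fix $r_0/M$ with $M<r_0<r_+$. We excise the points for which $\Lambda_A^{-1}\mathbf y$ lies inside the spheroid $r=r_0$ of Eq. (17). Our result can now be stated in full.

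*Let the holes move according to Eqs. (3) and (15). There is a $\lambda_0>0$ such that, whenever Eq. (2) holds with $\lambda<\lambda_0$, the metric (36) is smooth and Lorentzian outside the excised regions and satisfies Eq. (1) there. The constraint violations on the slices of constant $t$ obey the same bound. For $r_A\le b/4$,*

$$
g-\hat G_A=O\Big(\frac{m\,r_A^4}{b^5}\Big),\qquad g-g^{\rm PN}=O\Big(\frac{m^3}{r_A^3}\Big), \tag{37}
$$

*with each derivative costing at most a factor $1/r_A$. The lapse lies between two positive constants, and the excision boundaries are spacelike.*

At a horizon, the first estimate in Eq. (37) says that the curvature of $g$ differs from that of the tidally perturbed Kerr metric by a fraction $O(m^2/b^2)$ of the tidal field. The next two sections prove these statements.

## VII. Constraint violations

Near hole $A$, introduce

$$
\sigma=r_A^{1/2},\qquad \kappa=\lambda/r_A^{1/2},\qquad\text{so that}\qquad \lambda^jr_A^k=\kappa^j\sigma^{j+2k}. \tag{38}
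$$

Both variables are bounded between the excision surface and $r_A=1/2$. The near zone limit is $\kappa\to0$, and the inner zone limit is $\sigma\to0$. We call a function *admissible* if it has the form

$$
\phi=\sum_{j=0}^5\kappa^j\phi_j(\sigma,\mathbf n_A,s)+\kappa^6\tilde\phi(\sigma,\kappa,\mathbf n_A,s). \tag{39}
$$

Here the $\phi_j$ are smooth down to $\sigma=0$, and $\tilde\phi$ stays bounded under any number of applications of $\partial_\sigma$, $\kappa\partial_\kappa$, $\partial_s$ and angular derivatives. The sum in Eq. (39) is $\mathcal T\phi$.

Smooth functions of admissible functions are admissible. The operators $r_A\partial_i$ preserve admissibility, since $r_A\partial_{r_A}=\frac12(\sigma\partial_\sigma-\kappa\partial_\kappa)$. So does $r_A\partial_t=r_A(-v_A^i\partial_i+\lambda\mathcal F\cdot\partial_s)$.

The components of $g^{\rm PN}$ are admissible by inspection. For $\hat G_A$, note that $\mathbf X/r_A$ and $\partial_\mu X^\alpha$ are smooth in $(\sigma,\kappa,\mathbf n_A,s)$. The tensors $G^K$, $h_2/\rho^2$ and $h_3/\rho^3$ are smooth functions of $M/\rho$, the direction of $\mathbf X$ and the moments. The same holds for $h_d/\rho^3$, except for the remainder in $f_p$. That remainder contributes $O(\kappa^7\sigma^9)$ to the metric, with the derivative bounds noted after Eq. (26). Hence $\hat G_A$ and $g$ are admissible.

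The difference between $g$ and the Kerr metric at rest in the coordinates $(t,\Lambda_A^{-1}\mathbf y)$ vanishes at $\sigma=0$ and at $\kappa=0$. It is therefore $O(\sigma\kappa)=O(\lambda)$. For small $\lambda$ it follows that $g$ is uniformly Lorentzian and that $r_A^2R_{\mu\nu}$ is admissible.

Where $w=1$, we can write the metric in two ways:

$$
g=g^{\rm PN}+(1-\mathcal T)\hat G_A=\hat G_A+d,\qquad d=g^{\rm PN}-\mathcal T\hat G_A. \tag{40}
$$

By Eq. (39), $(1-\mathcal T)\hat G_A=O(\kappa^6)$. The tensor $d$ is a polynomial in $\kappa$ that starts at $\kappa^2$. The matching condition (30) says precisely that its coefficients are $O(\sigma^{10})$. This proves Eq. (37).

We now examine the Ricci tensor in the two limits.

*Fixed $\sigma>0$.* Here $g=g^{\rm PN}+O(\lambda^6)$ with all derivatives, so $R_{\mu\nu}=O(\lambda^6)$ by Sec. III. For $\phi=r_A^2R_{\mu\nu}$, all the coefficients $\phi_j$ in Eq. (39) therefore vanish.

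*Fixed $\kappa>0$.* Here $r_A$ is of order $\lambda^2$. Consider a spacetime region of that size, and put its center at $T=0$. In this region,

$$
\mathcal Q_{ab}(t)=\mathcal Q_{ab}+T\dot{\mathcal E}_{ab}+O(\lambda^6),
$$

because $\dot{\mathcal B}_{ab}$ and $\ddot{\mathcal E}_{ab}$ are $O(\lambda^4)$, and intervals of $T$ and $t$ differ by $O(\lambda^3)$. The moments $\dot{\mathcal E}_{ab}$ and $\mathcal Q_{abc}$ are constant up to $O(\lambda^5)$.

It follows that $G$ is the sum of $G^K$, an exact linearized solution of size $\lambda^6$, and a remainder $O(\lambda^{10})$. Also $d=O(\lambda^{10})$. These bounds persist under $r_A\partial_\mu$, and terms quadratic in the linearized solution are $O(\lambda^{12})$. Thus $\phi=O(\lambda^{10})$, which at fixed $\kappa$ is $O(\sigma^{10})$.

Together, the two limits show that $\phi=\kappa^6\tilde\phi$, and that $\tilde\phi$ and its first nine $\sigma$ derivatives vanish at $\sigma=0$. Its tenth derivative is bounded uniformly in $\kappa$. Taylor's theorem gives

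$$
|R_{\mu\nu}|\le C\,\frac{\kappa^6\sigma^{10}}{r_A^2}=C\lambda^6 \tag{41}
$$

throughout $r_A\le1/4$.

Where all $r_A\ge1/4$, we have $g=g^{\rm PN}+O(\lambda^6)$ with derivatives. The coefficients of $g^{\rm PN}$ and their derivatives are bounded there. Indeed, the only term that could grow with distance is $\frac12\sum_Am_A\ddot v_A^ir_A$, and $\sum_Am_A\ddot{\mathbf v}_A=0$ for Newtonian motion. So Eq. (41) holds in this region as well. Restoring $b$ gives Eq. (1).

The Hamiltonian and momentum constraints are contractions of the Einstein tensor with the unit normal to the slices. That normal is bounded, as Sec. VIII shows, so the constraints obey the same estimate.

### Comparison with transition functions

For a binary, consider instead the weighted average $\hat G_A+\chi(r_A/r_T)(g^{\rm PN}-\hat G_A)$. Here $\chi$ is any fixed smooth profile that passes from zero to one on a compact interval of $(0,\infty)$. We take $m/r_T\to0$ and $r_T/b\to0$.

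For $r_A\sim r_T$, the leading term of $d_{00}$ is $2U_4$, where $U_4\ne0$ is the quartic Taylor term of the companion's potential. The leading term of $(1-\mathcal T)\hat G_{00}$ is the third order Kerr term, which is $2m_A^3/r_A^3$ plus a quadrupole $K_2$.

Moreover, $r_A^2R_{\mu\nu}[\hat G_A]=O(\kappa^3\sigma^{10})$. The power of $\sigma$ follows as above, and the power of $\kappa$ holds because the $O(\lambda^2)$ part of $\hat G_A$ solves the linearized equations. The averaged metric therefore has

$$
R_{00}=-\tfrac12\nabla^2\Big[\chi\Big(2U_4-\frac{2m_A^3}{r_A^3}-K_2\Big)\Big]+o\Big(\frac{mr_T^2}{b^5}+\frac{m^3}{r_T^5}\Big). \tag{42}
$$

The three terms have $l=4$, $0$ and $2$, so they cannot cancel. Neither $\chi U_4$ nor $\chi/r_A^3$ is harmonic, since each vanishes on an open set without vanishing identically. Projecting on $l=4$ and $l=0$ gives, for some $c>0$,

$$
\sup|R_{00}|\ge c\,\max\Big(\frac{mr_T^2}{b^5},\frac{m^3}{r_T^5}\Big)\ge c\,\Big(\frac mb\Big)^{11/7}\frac1{b^2}. \tag{43}
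$$

The composite (36) is thus better by at least a factor of order $(m/b)^{10/7}$, wherever in the buffer zone the transition is placed.

Table II compares our result with earlier metrics. The entries for those metrics are power counting estimates, not theorems. For Ref. [5] we balance its stated errors, $(m/r)^2$ and $mr^3/b^4$. Ref. [6] also resums the black hole backgrounds in the near zone metric. If this removes the $(m/r)^3$ error entirely, the next error is $(m/b)(m/r)^2$, and the exponent rises from $11/7$ to $5/3$.

| Metric | Spins | Orbits | Exponent $n$ |
|---|---|---|---|
| Ref. [5] | none | circular | $6/5$ (estimated) |
| Ref. [6] | none | quasicircular | $11/7$ to $5/3$ (estimated) |
| Eq. (36) | any subextremal | generic | $3$ (proved) |

*Table II: The largest violation of the vacuum equations, written as $O[(m/b)^nb^{-2}]$.*

## VIII. Horizon penetrating slices

For the time function of Eq. (17), the inverse Kerr metric gives

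$$
\Sigma\,(G^K)^{TT}=a^2\sin^2\theta-2(r^2+a^2)H'+\Delta H'^2=a^2\sin^2\theta-(r^2+a^2)^2\,\frac{1-r_+^6/r^6}{\Delta}. \tag{44}
$$

For all $r>r_-$,

$$
\frac{1-r_+^6/r^6}{\Delta}=\frac1{r(r-r_-)}\sum_{n=0}^5\Big(\frac{r_+}r\Big)^n\ge\frac1{r^2}.
$$

The right side of Eq. (44) is therefore at most $-(r^2+a^2)$, and $(G^K)^{TT}\le-1$. This component is also bounded for $r\ge r_0$.

Sec. VII showed that $g$ differs from this Kerr metric by $O(\lambda)$ near each hole. Elsewhere it differs from the flat metric by $O(\lambda^2)$. For small $\lambda$, the slices of constant $t$ are thus uniformly spacelike, and the lapse $(-g^{tt})^{-1/2}$ lies between two positive constants.

On the excision surface, $(G^K)^{rr}=\Delta/\Sigma<0$ and $(G^K)^{rT}=(r^2+a^2)r_+^3/(r^3\Sigma)>0$. The surface is therefore spacelike, and every future directed causal curve crosses it inward. Both inequalities are strict, so they survive the $O(\lambda)$ change in the metric and the $O(\lambda)$ motion of the surface. This completes the proof of the statement in Sec. VI.

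## IX. Conclusions

We have matched tidally perturbed Kerr metrics to the harmonic PN metric through $O(v^5)$ and combined them into a single horizon penetrating 4-metric. Its violation of the vacuum equations is $O(m^3/b^5)$ everywhere outside the excised regions. This is the order at which the PN metric alone fails between the holes, so neither the horizons nor the buffer zones cost any accuracy.

To evaluate the metric, one computes the regular part of Eq. (9) and its tidal moments, forms the perturbation (21) from Eq. (24), carries out the four steps of Eq. (32), and inserts the result in Eq. (36). Apart from the trajectories and the radial integrals (25), only algebra and differentiation are needed.

The result has three limitations. It is asymptotic: we have not evaluated $C$ or $\lambda_0$, or tested the metric numerically at moderate separations. It bounds the residual of the field equations, not the distance to an exact solution. Finally, $g^{\rm PN}$ does not describe the outgoing waves at distances of a wavelength or more. Since $g=g^{\rm PN}$ wherever all $r_A\ge b/2$, a far zone metric can be attached as in Refs. [6,9].

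A natural next step is to use these data as the free data of a constraint solver, as Ref. [27] did with the inner zone metrics of Ref. [6].

## Appendix: Terms of first order in $a$ and $M$

*Terms linear in $a$.* Set $M=0$. To first order, Eqs. (17)–(24) involve the spin only through the vector $\mathbf a$. For example, $a\cos\theta=\mathbf a\cdot\mathbf N$, and $a\partial_\psi$ generates rotations about $\mathbf a$. The acceleration and rotation are therefore linear combinations of $\mathcal E_{ab}a^b$ and $\mathcal B_{ab}a^b$ with constant coefficients.

To find the coefficients, it suffices to take $\mathcal Q_{ab}=Q\operatorname{diag}(-1,-1,2)$ with $Q$ complex. Then $\Phi=\frac32Q\sin^2\theta$ and $\Psi=Qr^4\sin^2\theta/16+O(a^2)$. Eq. (22) gives

$$
\begin{aligned}
c_1&=Q\big[\tfrac14r^4(3\cos^2\theta-1)+\tfrac i2ar^3\sin^2\theta\cos\theta\big],\\
c_2&=\tfrac12Qr^3\sin\theta\cos\theta,\\
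c_3&=Q\sin^2\theta\,\big(\tfrac14r^2+\tfrac i2ar\cos\theta\big).
\end{aligned} \tag{A1}
$$

To this order $\ell_v=1$, $\ell_\psi=-a\sin^2\theta$, $\mathsf m_v=-ia\sin\theta$ and $\mathsf m_\psi=ir^2\sin\theta$. With $\bar\zeta^{-2}=r^{-2}(1+2ia\cos\theta/r)$, Eq. (21) yields

$$
\begin{aligned}
h_{vv}&=-\operatorname{Re}Q\;r^2(3\cos^2\theta-1)+4\operatorname{Im}Q\;ar\cos\theta,\\
h_{v\psi}&=-2\operatorname{Im}Q\;r^3\sin^2\theta\cos\theta-2\operatorname{Re}Q\;ar^2\sin^2\theta.
\end{aligned} \tag{A2}
$$

Stationary axisymmetric gauge vectors do not change these components. The acceleration and rotation terms of Eq. (16) contribute $-2\mathcal A_3r\cos\theta$ and $\Omega_3r^2\sin^2\theta$ to them. Hence $\mathcal A_3=-2a\operatorname{Im}Q$ and $\Omega_3=-2a\operatorname{Re}Q$. These are the values of $-\mathcal B_{ab}a^b$ and $-\mathcal E_{ab}a^b$.

*Terms linear in $M$.* Set $a=0$. To first order in $M$, $T$ is Schwarzschild time. Let $F=1-2M/r$, and let $E=\mathcal E_{ab}(T)N^aN^b$ be linear in $T$.

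In Regge–Wheeler gauge [28], the static quadrupole tide has $H_0=H_2=-r^2FE$ and $K=-(r^2-2M^2)E$ [3]. The linear time dependence adds only $h_{Tr}=H_1$, which is fixed by

$$
\frac{3H_1}{r^2}=\partial_T\Big[\partial_rK+\frac{r-3M}{r^2F}K-\frac{H_2}r\Big].
$$

To first order in $M$ this gives

$$
h^{\rm RW}=-E\big[(r^2-4Mr)dT^2+r^2dr^2+r^4d\Omega^2\big]-\tfrac23r^2(2r+M)\dot E\,dT\,dr. \tag{A3}
$$

The remaining equation, $\partial_r(FH_1)=\partial_T(H_2+K)$, is satisfied as well.

Now put $r=\rho+M$. The zeroth order part of Eq. (A3) is the polynomial

$$
-\mathcal E_{ab}X^aX^b\,(dT^2+d\mathbf X^2)-\tfrac43\dot{\mathcal E}_{ab}X^aX^b\;\mathbf X\cdot d\mathbf X\,dT.
$$

Each $O(M)$ term is a polynomial times an odd power of $\rho$, and so has type $-$.

In this gauge, the only term of spin weight $-2$ in the linearized curvature is the one with two angular derivatives of $h_{\ell\ell}$. With $\mathcal D_A$ the derivative on the unit sphere,

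$$
\Phi=-\frac{\vartheta^A\vartheta^B\mathcal D_A\mathcal D_Bh_{\ell\ell}}{4r^2}.
$$

Since $\ell=\partial_r-F^{-1}\partial_T$ in these coordinates, $h_{\ell\ell}=-2r^2E+\frac23r^2(2r+5M)\dot E$. Also $\vartheta^A\vartheta^B\mathcal D_A\mathcal D_BE=2\mathcal E_{ab}\vartheta^a\vartheta^b$. We obtain

$$
\Phi=\mathcal E_{ab}(T)\vartheta^a\vartheta^b-\tfrac23R\,\dot q-\tfrac73M\,\dot q. \tag{A4}
$$

Because $\mathbf N\times\boldsymbol\vartheta=i\boldsymbol\vartheta$, the last term of Eq. (14) contributes $-\frac23R\dot q$ to Eq. (24). Eq. (A4) therefore agrees with Eq. (24) through first order in $M$.
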